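\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Problem}
\newtheorem{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Pfin}{\mathfrak{P}^{<\omega}(\mathbb{N})}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\ideal}{Id}

\begin{document}
\title{On scattered algebraic lattices of finite breadth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adaricheva and Pouzet proved that a join-semilattice of finite join-dimension has an order-scattered lattice of ideals iff it is order-scattered and has no subsemilattice isomorphic to $\Omega(\eta)$. We give a one-page proof, which uses no partition theorem and needs only finite breadth. This also solves their problem on semilattices of finite order-dimension. A separate example, an algebraic convex geometry, refutes the conjectured extension to all semilattices with no infinite independent set.
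\end{abstract}
\maketitle

\section{Introduction}

A poset is \emph{order-scattered} if none of its chains has the order type $\eta$ of the rationals. Up to isomorphism, an algebraic lattice is the lattice $\ideal P$ of ideals of the join-semilattice $P$ of its compact elements, and one would like to recognize from $P$ whether $\ideal P$ is order-scattered. It is not enough that $P$ be order-scattered. The standard example, which goes back to Pouzet and Zaguia \cite{PZ}, is
\[
\Omega(\eta):=\{(n,i/2^n): n,i\in\N,\ 0\leq i<2^n\},
\]
with the order and the join taken componentwise (see \cite{Cha} for this presentation).

The \emph{join-dimension} $\dim_\vee P$ is the least number of chains whose product contains a copy of $P$ as a join-subsemilattice. The main result of Adaricheva and Pouzet on scattered convex geometries is the following.

\begin{thm}\cite[Theorem 9.7]{AP}\label{AP}
Let $P$ be a join-semilattice with $0$ such that $\dim_\vee P$ is finite. Then $\ideal P$ is order-scattered iff $P$ is order-scattered and has no join-subsemilattice isomorphic to $\Omega(\eta)$.
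\end{thm}

The proof in \cite{AP}, the only one we know of, represents $\ideal P$ by finitely many total quasi-orders and makes them canonical by Galvin's partition theorem for pairs of rationals. It then examines eight cases, with the help of an equimorphy theorem for the semilattices attached to bichains.

In section \ref{main} we give a direct proof which needs none of these steps. In a dense chain of ideals, we choose an interval where independent sets are as small as possible. This gives a dense chain of ideals of the form $I\vee x_q$, with $I$ fixed. If one of them is principal, then $P$ contains $\eta$. Otherwise $(n,q)\mapsto y_n\vee x_q$ embeds $\Omega(\eta)$, for a sequence $(y_n)$ growing fast enough in $I$. The only outside result used is Cantor's theorem that every countable chain embeds into the rationals. The argument applies to every semilattice of finite breadth (Theorem \ref{breadth}). In particular it covers finite order-dimension, as asked in \cite[Problem 9.8]{AP}.

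The closest earlier argument is that of Chakir and Pouzet for descending sequences of ideals \cite[section 3]{CPwf}. They also weigh inclusions of the form $A\subseteq I\vee x$ against the growth of independent sets, and they split into a bounded and an unbounded case. Our construction of $\Omega(\eta)$ is an analogue of their construction of $\Omega(\omega^*)$. The comparison of the breadth of a semilattice with its breadth modulo an ideal is familiar from cardinality problems, see Ditor \cite{Dit} and Notaro \cite[section 2]{Not}. What we add is the choice of a minimal interval, which lets one ideal $I$ serve for a whole dense chain.

Let $\Pfin$ be the semilattice of finite subsets of $\N$. Chakir and Pouzet asked whether Theorem \ref{AP} holds for every $P$ once $\Pfin$ is also forbidden as a join-subsemilattice \cite[Question 2]{CPlen}; this is Conjecture 9.2 of \cite{AP}. They proved it when $\ideal P$ is modular \cite{CPmod}. In section \ref{example}, which is not needed for Theorem \ref{AP}, we show that it fails in general, even for convex geometries.

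\section{Preliminaries}

Throughout, $P$ is a join-semilattice with least element $0$, and $\subset$ denotes strict inclusion. We write $\dn X$ for the initial segment generated by a subset $X$ of a poset, and $\dn x$ for $\dn\{x\}$. An \emph{ideal} of $P$ is a non-empty initial segment closed under joins. The \emph{principal} ideals $\dn x$ form a copy of $P$ in $\ideal P$. The least ideal containing an ideal $I$ and an element $x$ is
\[
I\vee x:=\dn\{y\vee x: y\in I\}.
\]

A finite set $Z\subseteq P$ is \emph{independent over} an ideal $I$ if $z\notin I\vee\bigvee(Z\setminus\{z\})$ for every $z\in Z$. This property passes to subsets of $Z$ and to smaller ideals. The \emph{breadth} of $P$ is the supremum of the sizes of the sets independent over $\{0\}$.

\begin{lm}\label{dim}
If $P$ embeds as a poset into a product of $n<\omega$ chains, then its breadth is at most $n$.
\end{lm}
\begin{proof}
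Let $Z$ be independent over $\{0\}$. Each $z\in Z$ is strictly larger than $\bigvee(Z\setminus\{z\})$ in some coordinate, hence strictly larger there than every other member of $Z$. A coordinate can serve in this way for only one $z$.
\end{proof}

Set $D_n:=\{i/2^n: 0\leq i<2^n\}$ and $D:=\bigcup_n D_n$. Thus $D$ is the chain of dyadic rationals of $[0,1)$, and $\Omega(\eta)=\{(n,q): q\in D_n\}$. The \emph{level} $\ell(q)$ of $q\in D$ is the least $n$ such that $q\in D_n$.

\begin{lm}\label{easy}
If $f:\Omega(\eta)\to P$ is one-to-one and join-preserving, then there are ideals $K_q$, $q\in D$, such that $K_q=K_0\vee f(\ell(q),q)$ and $K_q\subset K_r$ for $q<r$.
\end{lm}
\begin{proof}
Note that $f$ is an order-embedding. Let $K_q:=\dn\{f(n,q): n\geq\ell(q)\}$. The equality follows from $(n,q)=(n,0)\vee(\ell(q),q)$. If $q<r$, then $K_q\subseteq K_r$ and $f(\ell(r),r)\in K_r\setminus K_q$.
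\end{proof}

\section{Order-scattered algebraic lattices of finite breadth}\label{main}

By Lemma \ref{dim}, the next statement contains Theorem \ref{AP}.

\begin{thm}\label{breadth}
Let $P$ be a join-semilattice with $0$ of finite breadth. Then $\ideal P$ is order-scattered iff $P$ is order-scattered and has no join-subsemilattice isomorphic to $\Omega(\eta)$.
\end{thm}

\begin{proof}
The two conditions are necessary, by the embedding of $P$ into $\ideal P$ and by Lemma \ref{easy}.

Conversely, let $\mathcal C$ be a chain of type $\eta$ in $\ideal P$. For $A\subset B$ in $\mathcal C$, let $b(A,B)$ be the largest size of a subset of $B$ independent over $A$. It is finite, being at most the breadth of $P$. Fix $I\subset J$ in $\mathcal C$ for which $k:=b(I,J)$ is minimum.

\begin{claim}\label{cover}
If $A,B\in\mathcal C$ and $I\subseteq A\subset B\subseteq J$, then $A\subseteq I\vee x\subseteq B$ for some $x\in P$.
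\end{claim}
\noindent{\bf Proof of Claim \ref{cover}.}
By the minimality of $k$, some $k$-element set $Z\subseteq B$ is independent over $A$. Let $x:=\bigvee Z$, so that $I\vee x\subseteq B$. Suppose that there is $w\in A\setminus(I\vee x)$. Then $Z\cup\{w\}$ is independent over $I$: the condition holds at $w$ by its choice, and at each $z\in Z$ because $I\vee w\subseteq A$. But this is a subset of $J$ with $k+1$ elements, contrary to $b(I,J)=k$. \hfill$\Box$

\medskip
Embed the countable chain $D\times\{0,1\}$, ordered lexicographically, into the part of $\mathcal C$ between $I$ and $J$. Claim \ref{cover}, applied to the images of $(q,0)$ and $(q,1)$, gives elements $x_q$, $q\in D$, such that
\begin{equation}\label{chain}
I\vee x_q\subset I\vee x_r\quad\text{whenever } q<r.
\end{equation}
If some $I\vee x_q$ is principal, then so is $I\vee x_r=(I\vee x_q)\vee x_r$ for every $r>q$, and $P$ is not order-scattered. The following claim settles the other case.

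\begin{claim}\label{embed}
If no $I\vee x_q$ is principal, then $\Omega(\eta)$ embeds into $P$ as a join-semilattice.
\end{claim}
\noindent{\bf Proof of Claim \ref{embed}.}
We choose $0=y_0\leq y_1\leq\cdots$ in $I$ such that, for every $n$,
\begin{enumerate}[(a)]
\item $x_q\leq y_n\vee x_r$ for all $q\leq r$ in $D_n$;
\item $y_{n+1}\not\leq y_n\vee x_q$ for all $q\in D_n$.
\end{enumerate}
Condition (a) is trivial for $n=0$. Once $y_n$ is chosen, there are finitely many requirements on $y_{n+1}$, and each is met by some element of $I$. For (a) this follows from \eqref{chain}. For (b) it holds because $I\subseteq\dn(y_n\vee x_q)$ would make $I\vee x_q$ principal. Each requirement remains satisfied when the element is increased, so we take for $y_{n+1}$ the join of these elements and $y_n$.

Define $f:\Omega(\eta)\to P$ by $f(n,q):=y_n\vee x_q$. Let $(m,q),(n,r)\in\Omega(\eta)$, with $m\leq n$. Then $q,r\in D_n$, and (a) gives
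\[
f(m,q)\vee f(n,r)=y_n\vee x_q\vee x_r=f(n,\max\{q,r\}).
\]
So $f$ preserves joins. If $f(m,q)=f(n,r)$, then joining with $I$ gives $I\vee x_q=I\vee x_r$, and $q=r$ by \eqref{chain}. Also $m=n$, since otherwise $y_{m+1}\leq y_n\leq y_m\vee x_q$, contrary to (b). So $f$ is one-to-one. \hfill$\Box$

\medskip
This proves the theorem.
\end{proof}

Lemma \ref{dim} requires only an embedding of posets, so we also obtain the solution of \cite[Problem 9.8]{AP}.

\begin{cor}
The conclusion of Theorem \ref{AP} holds for every join-semilattice with $0$ of finite order-dimension.
\end{cor}

\section{A convex geometry avoiding the three obstructions}\label{example}

A closure system $(X,\phi)$ is an \emph{algebraic convex geometry} if $\phi$ is finitary, $\phi(\emptyset)=\emptyset$, and the \emph{anti-exchange axiom} holds: for a closed set $A$ and distinct $u,v\notin A$, one cannot have both $u\in\phi(A\cup\{v\})$ and $v\in\phi(A\cup\{u\})$. The lattice of closed sets is then isomorphic to $\ideal P$, where $P$ is the semilattice of closures of finite sets.

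\begin{thm}\label{counter}
There is an algebraic convex geometry whose lattice of closed sets is not order-scattered, although its semilattice $P$ of compact elements is order-scattered and has no join-subsemilattice isomorphic to $\Pfin$ or to $\Omega(\eta)$.
\end{thm}

\begin{proof}
The ground set is $D$, and intervals and initial segments are taken in this chain. Between two distinct elements of the same level there is one of smaller level. Hence, for $w\leq x$, the interval $[w,x]$ has a unique element $m(w,x)$ of least level. It belongs to the finite set $D_{\ell(x)}$. Moreover
\begin{equation}\label{mono}
m(w,x')\leq m(w,x)\quad\text{for } w\leq x'\leq x,
\end{equation}
because $m(w,x)$ either exceeds $x'$ or equals $m(w,x')$.

Call $A\subseteq D$ \emph{closed} if, for all $w\leq x$ in $A$ and all $y\in D$,
\begin{equation}\label{rule}
y\leq m(w,x)\ \text{ and }\ \ell(y)<\ell(w)\quad\text{imply}\quad y\in A.
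\end{equation}
(The case $w=x$ is a variant of the sierpinskisations used in \cite{PZ,CPlen}.) This defines a finitary closure operator $\phi$. Every initial segment of $D$ is closed, so $\phi(\emptyset)=\emptyset$ and the lattice of closed sets is not order-scattered. Every $D_n$ is closed, so the members of $P$ are finite sets and $P$ is order-scattered.

\begin{claim}\label{add}
If $A$ is closed and $u\in\dn A$, then $\phi(A\cup\{u\})$ is contained in
\[
A':=A\cup\{u\}\cup\{y\in\dn A:\ell(y)<\ell(u)\}.
\]
Consequently, $\phi$ satisfies the anti-exchange axiom.
\end{claim}
\noindent{\bf Proof of Claim \ref{add}.}
We check that $A'$ is closed. Let $w\leq x'$ in $A'$, $y\leq m(w,x')$ and $\ell(y)<\ell(w)$. Pick $x\in A$ with $x'\leq x$. By \eqref{mono}, $y\leq m(w,x)\leq x$. If $w\in A$, then $y\in A$. Otherwise $\ell(y)<\ell(w)\leq\ell(u)$, and $y\in A'$.

Now suppose that a closed set $A$ and elements $v<u$ violate the anti-exchange axiom. Since $u\in\phi(A\cup\{v\})\subseteq\dn(A\cup\{v\})$, both $u$ and $v$ lie in $\dn A$. The first part then gives $\ell(u)<\ell(v)$ and $\ell(v)<\ell(u)$, which is absurd. \hfill$\Box$

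\begin{claim}\label{noind}
$\Pfin$ does not embed into $P$ as a join-semilattice.
\end{claim}
\noindent{\bf Proof of Claim \ref{noind}.}
Let $g$ be such an embedding. The directed union $\bigcup\{g(F): i\notin F\}$ is closed and does not contain the finite set $g(\{i\})$. Pick $z_i\in g(\{i\})$ outside it. Then no $z_i$ is in the closure of the others. Passing to a subsequence, we may assume that $(z_i)$ is strictly monotone, with strictly increasing levels. If it is increasing, then $z_0\in\phi(\{z_1\})$ by \eqref{rule}. If it is decreasing, then $m(z_i,z_0)=m(z_j,z_0)$ for some $0<i<j$, since $D_{\ell(z_0)}$ is finite. Thus $z_i\leq m(z_j,z_0)$, and $z_i\in\phi(\{z_j,z_0\})$. Both cases are contradictory. \hfill$\Box$

\begin{claim}\label{few}
Let $A$ be an infinite closed set with a largest element $a$, and let $F\subseteq D$ be finite. Then $\phi(A\cup F)$ is the union of $\dn c$ and a finite set, for some $c\in D_{\ell(a)}$.
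\end{claim}
\noindent{\bf Proof of Claim \ref{few}.}
Let $d$ be the largest element of $D_{\ell(a)}$ for which $W:=\{w\in A: m(w,a)=d\}$ is infinite. Since $w\leq m(w,a)$, only finitely many elements of $A$ exceed $d$. Set $x:=\max(F\cup\{a\})$ and $c:=m(d,x)$. Then $d\leq c\leq x$ and $\ell(c)\leq\ell(d)\leq\ell(a)$.

For $w\in W$ we have $[w,x]=[w,a]\cup[d,x]$, hence $m(w,x)=c$. The levels in $W$ are unbounded, so \eqref{rule} gives $\dn c\subseteq\phi(A\cup F)$.

For $N$ large enough, $B:=\dn c\cup(D_N\cap\dn x)$ contains $A\cup F$, and it remains to see that $B$ is closed. Let $w\leq x'$ in $B$, $y\leq m(w,x')$ and $\ell(y)<\ell(w)$. By \eqref{mono}, $y\leq m(w,x)\leq x$. If $w\in D_N$, then $y\in D_N\cap\dn x$. Otherwise $w\leq c$. As every element of $(c,x]$ has level greater than $\ell(c)$, we then get $y\leq m(w,x)\leq c$. \hfill$\Box$

\medskip
Finally, suppose that $\Omega(\eta)$ embeds into $P$ as a join-semilattice. Lemma \ref{easy} gives a strictly increasing family of closed sets $K_q=\phi(K_0\cup F_q)$, $q\in D$, with each $F_q$ finite. Since $D$ is dense, $K_r\setminus K_q$ is infinite whenever $q<r$.

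Let $A:=K_{1/2}$. If $F_{1/2}$ were contained in $\dn K_0$, repeated use of Claim \ref{add} would make $A\setminus K_0$ finite. So $a:=\max F_{1/2}$ is above all of $K_0$. As $\dn a$ is closed, $a$ is the largest element of the infinite set $A$. For $q>1/2$ we have $K_q=\phi(A\cup F_q)$. By Claim \ref{few} and the finiteness of $D_{\ell(a)}$, two of these sets have a finite difference, a contradiction.
\end{proof}

The case of $\eta$ in \cite[Question 1]{CPlen} is left open by this example.

\begin{pr}
Is there a finite list of join-semilattices such that $\ideal P$ is order-scattered iff no member of the list embeds into $P$ as a join-semilattice?
\end{pr}

\end{document}
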